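\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\one}{\mathbf{1}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Nearly Coherent Distorted Beliefs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chambers, Masatlioglu and Raymond showed that a positive, continuous distortion
of beliefs over $n\geq3$ states commutes with conditioning exactly when it is
power-weighted. We show that a distortion which commutes with conditioning up to
an error $\eps$ is within $C\eps$ of a power-weighted one. The rate is optimal,
the constant does not depend on $n$, and the result extends to general
measurable spaces. We also characterize the families of events on which
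commutation needs to be checked, both when it is exact and when it is
approximate. In each case we find the exact minimum number of events, which is
asymptotic to $\log_2 n$.
\end{abstract}

\maketitle

\section{Introduction}

People often act on probabilities that differ from the ones they are given.
Models of biased inference \citep{grether}, probability weighting \citep{kt} and
wishful thinking \citep{caplin} describe this gap by a distortion function. Many
such functions are available, and it is useful to know which behavior singles
out which form.

\citet{cmr}, henceforth CMR, call a distortion $\phi$ \emph{coherent} if
distorting a belief and conditioning it on an event give the same result in
either order. Their Theorem 1 says that, on a finite set of at least three
states, a distortion is positive, continuous and coherent if and only if it is
\emph{power-weighted}:
\begin{equation}\label{eq:pw}
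\phi(p)(i)=\frac{\psi_i\,p_i^{\alpha}}{\sum_j\psi_j\,p_j^{\alpha}},
\qquad \alpha>0,\quad \psi_i>0.
\end{equation}

The hypothesis is an exact equality at every event. It leaves open what can be
said about a decision-maker (DM) for whom the order matters a little, or for
whom only some events can be learned. This paper strengthens the theorem in both
respects.

In Section \ref{sec:finite} we measure incoherence by the largest total
variation distance between the posteriors produced by the two orders. Our main
result shows that this number equals, up to absolute constants, the distance
from the DM's conditional beliefs to the power-weighted family. The theorem of
CMR is the case of zero incoherence. Because the constants do not depend on the
number of states, we can pass to infinite state spaces, which we do in Section
\ref{sec:general}.

Section \ref{sec:exante} discounts each discrepancy by the subjective
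probability of the conditioning event. This weaker measure still controls the
distance to the power-weighted family, at a cost of order exactly $\log n$. It
also lets us replace positivity by the requirement that point masses are left
alone.

In Section \ref{sec:events} coherence is imposed only on a family of events. We
determine which families force the form \eqref{eq:pw}, and which continue to do
so in the presence of small errors. The two classes differ, but their smallest
members differ in size by at most one. With a million states, 23 events are
necessary and sufficient for either purpose.

\subsection{Related Literature}

The closest work is CMR. As they point out, related exact results appear in the
aggregation literature, in \citet{aczelsaaty} and \citet{gwz}. \citet{genest}
obtains a power form for densities from commutation with updating by likelihood
functions. The exact case of Section \ref{sec:general} is in this tradition, and
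our main contribution there is the error bound. \citet{dietrich} impose pooling
axioms on a subfamily of events, as we do, but their axioms lead to linear
pooling.

The question whether an approximate solution of a functional equation is near an
exact one goes back to Ulam and \citet{hyers}. \citet{ce} develop it for
preferences under risk, uncertainty and delay. Their uniform bounds for expected
utility grow with the number of prizes. We use a local form of Hyers' theorem,
due to \citet{skof}.

Two further ideas come from Banach space theory. To remove the dependence on $n$
we adapt, in quantitative form, the replacement argument by which
\citet{bohnenblust} and \citet{zippin} characterize $\ell_p$ norms. The
logarithm in Section \ref{sec:exante} is the familiar loss for quasi-linear
maps, and our example is modeled on \citet{kalton}.

Finally, for a fixed prior, coherence is the choice axiom of \citet{luce}, and
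one obstruction in Section \ref{sec:events} resembles the nested logit model of
\citet{mcfadden}. Our lower bounds on the number of events use the theorems of
\citet{sperner} and \citet{milner}. The link between separating families and
Sperner's theorem is due to \citet{spencer}.

\section{Nearly Coherent Distortions of State Probabilities}\label{sec:finite}

Let $\Omega=\{1,\dots,n\}$ with $n\geq3$, and let $\Delta(\Omega)$ be the set of
probability distributions on $\Omega$. We write $p_E=p(\cdot|E)$ and
$\|p-q\|=\sup_A|p(A)-q(A)|$. A supremum over $(p,E)$ always ranges over pairs
with $p(E)>0$.

A \emph{distortion} is a map $\phi:\Delta(\Omega)\to\Delta(\Omega)$. It is
\emph{positive} if $\phi(p)$ and $p$ always have the same null events. The
distance between two distortions is
$d(\phi,\phi^*)=\sup_p\|\phi(p)-\phi^*(p)\|$.

\begin{definition}
The \emph{incoherence} of a positive distortion $\phi$ is
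\[\eps(\phi)=\sup_{p,E}\|\phi(p_E)-\phi(p)_E\|.\]
\end{definition}

Thus $\phi$ is coherent exactly when $\eps(\phi)=0$. To interpret the number,
offer a risk-neutral DM a bet with payoffs in $[0,1]$ after $E$ is revealed. Her
price may depend on whether she distorted before or after learning $E$. The
largest such price difference is $\eps(\phi)$.\footnote{All proofs are in
Appendix \ref{app}.}

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. For every
$n\geq3$ and every positive, continuous distortion $\phi$, there is a
power-weighted $\phi^*$ such that
\begin{equation}\label{eq:main}
\sup_{p,E}\|\phi(p)_E-\phi^*(p)_E\|\leq C\,\eps(\phi).
\end{equation}
Conversely, for every power-weighted $\phi^*$, the left side of \eqref{eq:main}
is at least $\eps(\phi)/2$.
\end{theorem}

Taking $E=\Omega$ gives $d(\phi,\phi^*)\leq C\eps(\phi)$. One pair
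$(\alpha,\psi)$ serves for all priors and all events, however unlikely. No
modulus of continuity, monotonicity, or lower bound on probabilities is assumed.
We have not tried to optimize $C$.

Neither continuity nor the restriction $n\geq3$ can be dropped. The map that
sends $p$ to the uniform distribution on its support is positive and coherent,
but is at distance at least $1/2$ from every power-weighted distortion. With two
states, every positive distortion is coherent.

The proof first treats beliefs on two states. It then gives each group of states
a \emph{worth}, the mass on a single outside state that the DM regards as
equally likely. After a change of variables, worth is nearly additive over two
groups. Adding up many groups would accumulate errors. We avoid this by showing
that any number of groups can be replaced at once by groups of equal worth, at
the cost of a single error. This forces worth to be close to
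$(\sum_i p_i^\alpha)^{1/\alpha}$ for one exponent $\alpha$.

\section{General State Spaces}\label{sec:general}

Let $(\Omega,\Sigma)$ be a measurable space, and let $\Lambda$ be a set of
mutually singular probability measures on it. Let $\mathcal P$ consist of the
probability measures $p=\sum_{\lambda\in\Lambda}p_\lambda\lambda$, where the
$p_\lambda$ are nonnegative densities, at most countably many of them nonzero.
We assume that $\mathcal P$ contains three mutually singular measures.

Point masses give the discrete distributions, and a single $\lambda$ gives the
distributions with a density. A maximal $\Lambda$, which exists by Zorn's lemma,
gives \emph{all} probability measures. Indeed, what remains of $p$ after
removing its $\lambda$-absolutely continuous parts is singular to every
$\lambda$, and is therefore zero.

A distortion is now a map $\phi:\mathcal P\to\mathcal P$. Positivity and
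incoherence are defined as before, and continuity refers to total variation.
Call $\phi$ \emph{power-weighted} if there are $\alpha>0$ and measurable
$\psi_\lambda:\Omega\to(0,\infty)$ such that, for every $p\in\mathcal P$, the
measure
\[M(p)=\sum_{\lambda}\psi_\lambda\,p_\lambda^{\alpha}\,\lambda\]
is finite and $\phi(p)=M(p)/M(p)(\Omega)$.

\begin{theorem}\label{thm:general}
Both assertions of Theorem \ref{thm:main} hold for positive, continuous
distortions of $\mathcal P$, again with an absolute constant.
\end{theorem}

On large spaces, finiteness of $M(p)$ restricts the exponent.

\begin{corollary}\label{cor:general}
A distortion of $\mathcal P$ is positive, continuous and coherent if and only if
it is power-weighted. In that case $\alpha\leq1$ if some $\lambda\in\Lambda$ is
nonatomic, and $\alpha\geq1$ if $\Lambda$ is uncountable.
\end{corollary}

For example, take all Borel probability measures on $[0,1]$, with a maximal
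$\Lambda$ containing Lebesgue measure and the point masses. A nearly coherent DM
is then close to one with $\alpha=1$.

\section{Ex Ante Errors and Positivity}\label{sec:exante}

We return to a finite $\Omega$ for the rest of the paper. A DM may care little
about a discrepancy on an event she thinks unlikely. This suggests a second
measure.

\begin{definition}
The \emph{ex ante incoherence} of a distortion $\phi$ is
\[\eta(\phi)=\sup_{p,E}\,\sup_A
\big|\phi(p)(A\cap E)-\phi(p)(E)\,\phi(p_E)(A)\big|.\]
\end{definition}

For positive $\phi$ the inner supremum equals
$\phi(p)(E)\|\phi(p_E)-\phi(p)_E\|$, so $\eta(\phi)\leq\eps(\phi)$. The
definition makes sense without positivity, and it gives directly
\begin{equation}\label{eq:lip}
|\eta(\phi)-\eta(\phi^*)|\leq3\,d(\phi,\phi^*).
\end{equation}

\begin{theorem}\label{thm:exante}
There is an absolute constant $C$ such that every continuous distortion $\phi$
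which fixes each point mass satisfies $d(\phi,\phi^*)\leq C\,\eta(\phi)\log n$
for some power-weighted $\phi^*$. Conversely, for every $n\geq4$ and $\delta>0$
there is a positive, continuous $\phi$ with $\eta(\phi)\leq\delta$ and
$d(\phi,\phi^*)\geq\frac1{36}\min\{1,\delta\log n\}$ for all power-weighted
$\phi^*$.
\end{theorem}

When $\eta(\phi)=0$, positivity is thus a conclusion. The second assertion shows
that the dimension-free bound of Theorem \ref{thm:main} depends on controlling
unlikely events.

\section{Conditioning on Fewer Events}\label{sec:events}

Call an event $E$ \emph{nontrivial} if $2\leq|E|<n$. A positive distortion
automatically commutes with conditioning on any other nonempty event. Let $\E$
be a family of nontrivial events, and define $\eps_\E$ and $\eta_\E$ by
restricting the suprema to $E\in\E$.

\begin{definition}
The family $\E$ is \emph{sufficient} if every positive, continuous $\phi$ with
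$\eps_\E(\phi)=0$ is power-weighted. It is \emph{stable} if, whenever positive,
continuous $\phi_k$ satisfy $\eps_\E(\phi_k)\to0$, there are power-weighted
$\phi_k^*$ with $d(\phi_k,\phi_k^*)\to0$.
\end{definition}

Say that two events \emph{overlap} if they intersect and neither contains the
other.

\begin{theorem}\label{thm:sufficient}
The family $\E$ is sufficient if and only if both of the following hold.
\begin{enumerate}
\item[(S)] For all distinct states $i,j$, some $E\in\E$ contains $i$ but not $j$.
\item[(N)] Every nontrivial event overlaps some $E\in\E$.
\end{enumerate}
\end{theorem}

If (S) fails, the weight on $i$ can depend on the probability of $j$ without
this being detected. If (N) fails, some event acts as a nest, whose total weight
can depend on how probability is spread inside it.

Stability asks for more, because a comparison of two states through a third
loses its force when the third is very unlikely.

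\begin{theorem}\label{thm:stable}
The following are equivalent.
\begin{enumerate}
\item The family $\E$ is stable.
\item For every partition of $\Omega$ into nonempty sets $A,B,Z$, some $E\in\E$
meets both $A$ and $B$ and does not contain $Z$.
\item There is a constant $C_n$, depending only on $n$, such that every
positive, continuous $\phi$ satisfies $d(\phi,\phi^*)\leq C_n\,\eta_\E(\phi)$
for some power-weighted $\phi^*$.
\end{enumerate}
\end{theorem}

So stability at any rate implies stability at the linear rate. We do not
determine the best growth of $C_n$. With four states, the family
$\{1,2\},\{2,3\},\{3,4\},\{4,1\}$ is sufficient. It is not stable, as
$A=\{1\}$, $B=\{3\}$ shows.

\begin{theorem}\label{thm:count}
The least sizes of a sufficient family and of a stable family are, respectively,
\[m_0(n)=\min\Big\{m:\binom{m}{\lfloor m/2\rfloor}\geq n\Big\}
\quad\text{and}\quad
m_1(n)=\min\Big\{m:\binom{m}{\lfloor m/2\rfloor+1}\geq n\Big\}.\]
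\end{theorem}

Pascal's rule gives $m_0\leq m_1\leq m_0+1$. By Stirling's formula, both numbers
are $\log_2n+\frac12\log_2\log_2n+O(1)$. By comparison, coherence as defined by
CMR involves all $2^n-n-2$ nontrivial events.

\begin{thebibliography}{99}
\bibitem[Acz\'el and Saaty(1983)]{aczelsaaty} J. Acz\'el and T. L. Saaty.
Procedures for synthesizing ratio judgements. \emph{J. Math. Psych.},
27:93--102, 1983.
\bibitem[Bohnenblust(1940)]{bohnenblust} F. Bohnenblust. An axiomatic
characterization of $L_p$-spaces. \emph{Duke Math. J.}, 6:627--640, 1940.
\bibitem[Caplin and Leahy(2019)]{caplin} A. Caplin and J. Leahy. Wishful
thinking. NBER Working Paper 25707, 2019.
\bibitem[Chambers and Echenique(2025)]{ce} C. P. Chambers and F. Echenique.
Decision theory and the ``almost implies near'' phenomenon. arXiv:2502.07126,
2025.
\bibitem[Chambers, Masatlioglu and Raymond(2023)]{cmr} C. P. Chambers,
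Y. Masatlioglu and C. Raymond. Coherent distorted beliefs. arXiv:2310.09879,
2023.
\bibitem[Dietrich and List(2017)]{dietrich} F. Dietrich and C. List.
Probabilistic opinion pooling generalized. Part two: the premise-based approach.
\emph{Soc. Choice Welf.}, 48:787--814, 2017.
\bibitem[Genest(1984)]{genest} C. Genest. A characterization theorem for
externally Bayesian groups. \emph{Ann. Statist.}, 12:1100--1105, 1984.
\bibitem[Genest, Weerahandi and Zidek(1984)]{gwz} C. Genest, S. Weerahandi and
J. V. Zidek. Aggregating opinions through logarithmic pooling. \emph{Theory and
Decision}, 17:61--70, 1984.
\bibitem[Grether(1980)]{grether} D. M. Grether. Bayes rule as a descriptive
model: the representativeness heuristic. \emph{Quart. J. Econ.}, 95:537--557,
1980.
\bibitem[Hyers(1941)]{hyers} D. H. Hyers. On the stability of the linear
functional equation. \emph{Proc. Natl. Acad. Sci. USA}, 27:222--224, 1941.
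\bibitem[Kahneman and Tversky(1979)]{kt} D. Kahneman and A. Tversky. Prospect
theory: an analysis of decision under risk. \emph{Econometrica}, 47:263--291,
1979.
\bibitem[Kalton and Peck(1979)]{kalton} N. J. Kalton and N. T. Peck. Twisted
sums of sequence spaces and the three space problem. \emph{Trans. Amer. Math.
Soc.}, 255:1--30, 1979.
\bibitem[Knaster, Kuratowski and Mazurkiewicz(1929)]{kkm} B. Knaster,
C. Kuratowski and S. Mazurkiewicz. Ein Beweis des Fixpunktsatzes f\"ur
$n$-dimensionale Simplexe. \emph{Fund. Math.}, 14:132--137, 1929.
\bibitem[Luce(1959)]{luce} R. D. Luce. \emph{Individual Choice Behavior}. Wiley,
1959.
\bibitem[McFadden(1978)]{mcfadden} D. McFadden. Modelling the choice of
residential location. In \emph{Spatial Interaction Theory and Planning Models}.
North-Holland, 1978.
\bibitem[Milner(1968)]{milner} E. C. Milner. A combinatorial theorem on systems
of sets. \emph{J. London Math. Soc.}, 43:204--206, 1968.
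\bibitem[Skof(1983)]{skof} F. Skof. Sull'approssimazione delle applicazioni
localmente $\delta$-additive. \emph{Atti Accad. Sci. Torino}, 117:377--389,
1983.
\bibitem[Spencer(1970)]{spencer} J. Spencer. Minimal completely separating
systems. \emph{J. Combin. Theory}, 8:446--447, 1970.
\bibitem[Sperner(1928)]{sperner} E. Sperner. Ein Satz \"uber Untermengen einer
endlichen Menge. \emph{Math. Z.}, 27:544--548, 1928.
\bibitem[Zippin(1966)]{zippin} M. Zippin. On perfectly homogeneous bases in
Banach spaces. \emph{Israel J. Math.}, 4:265--272, 1966.
\end{thebibliography}

\appendix
\section{Proofs}\label{app}

A \emph{bundle} is a nonzero vector $u\in\mathbb R_+^n$. We write $S(u)$ for its
support, $|u|$ for its $\ell_1$ norm, and $\phi(u)$ for $\phi(u/|u|)$. Bundles
are \emph{disjoint} if their supports are. The indicator vectors of a state and
of an event are $\one_i$ and $\one_E$. By the triangle inequality, any two
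bundles satisfy
\begin{equation}\label{eq:normalize}
\big\|u/|u|-v/|v|\big\|\leq|u-v|/|v|.
\end{equation}
Let $\sigma(t)=1/(1+e^{-t})$. We start with the local form of Hyers' theorem.

\begin{lemma}\label{lem:hyers}
Let $f:[0,b]\to\mathbb R$ satisfy $\sup|f|<\infty$ and
$|f(s+t)-f(s)-f(t)|\leq\kappa$ whenever $s,t\geq0$ and $s+t\leq b$. Then
$|f(s)-sf(b)/b|\leq3\kappa$ on $[0,b]$.
\end{lemma}

\noindent\textbf{Proof:} Let $h(s)=f(s)-sf(b)/b$ and $H=\sup|h|$. For
$s\leq b/2$, comparison with $h(2s)$ gives $|h(s)|\leq(H+\kappa)/2$. For $s>b/2$
we have $|h(s)|\leq|h(b-s)|+\kappa$, since $h(b)=0$. Hence
$H\leq(H+\kappa)/2+\kappa$. $\Box$

\bigskip

\noindent\textbf{Conventions for Lemmas \ref{lem:triangle}--\ref{lem:distance}
and Theorem \ref{thm:main}.} Fix a positive, continuous $\phi$ and a number
$\delta\geq\eta(\phi)$. We assume that $\delta$ is below a small absolute
constant, since otherwise the bounds we seek are trivial. The value $\delta=0$
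is allowed. Implied constants are absolute, and ``bounded'' means bounded by an
absolute constant. Write
\[s\approx t\ \text{ if }\ \sigma(s)-\sigma(t)=O(\delta),\qquad
a\simeq b\ \text{ if }\ a,b>0\text{ and }\log(a/b)=O(\delta).\]
These relations are chained only a bounded number of times, except where we
track the error explicitly. We use the following facts.
\begin{itemize}
\item If $s\approx t$, then $-s\approx-t$, and $s+c\approx t+c$ for bounded $c$.
The latter holds because $\sigma'(x+c)\leq e^{|c|}\sigma'(x)$.
\item If $s=t+O(\delta)$, then $s\approx t$. The converse holds when $t$ is
bounded.
\item Any number of relations $a_k\simeq b_k$ with a common constant can be
summed, and the constant does not change.
\end{itemize}

For disjoint bundles define
\[L(u,v)=\log\frac{\phi(u+v)(S(u))}{\phi(u+v)(S(v))}.\]
Then $L(v,u)=-L(u,v)$ and $L(tu,tv)=L(u,v)$. By positivity and continuity,
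$t\mapsto L(tu,v)$ is continuous on $(0,\infty)$, with limits $-\infty$ and
$+\infty$.

Given three disjoint bundles $u_1,u_2,u_3$, put $q_i=\phi(u_1+u_2+u_3)(S(u_i))$
and $L_{ij}=L(u_i,u_j)$. Conditioning on $S(u_i+u_j)$ gives
\begin{equation}\label{eq:three}
|q_i-(q_i+q_j)\sigma(L_{ij})|\leq\delta.
\end{equation}
For a strictly positive probability vector $\pi\in\mathbb R^3$, put
$D_{ij}=q_i\pi_j-q_j\pi_i$. Then
\begin{equation}\label{eq:D}
D_{ij}=(\pi_i+\pi_j)\Big(q_i-(q_i+q_j)\frac{\pi_i}{\pi_i+\pi_j}\Big),
\qquad q_i-\pi_i=\sum_jD_{ij}.
\end{equation}

\begin{lemma}\label{lem:triangle}
If $L_{12}$ or $L_{23}$ is bounded, then $L_{13}\approx L_{12}+L_{23}$.
\end{lemma}

\noindent\textbf{Proof:} By antisymmetry we may assume that $L_{23}$ is bounded.
Choose $\pi$ with $\log(\pi_1/\pi_2)=L_{12}$ and $\log(\pi_2/\pi_3)=L_{23}$. By
\eqref{eq:three} and \eqref{eq:D}, $|D_{12}|\leq\delta$ and
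$|D_{23}|\leq\delta(\pi_2+\pi_3)$. The identity
$\pi_2D_{13}=\pi_3D_{12}+\pi_1D_{23}$ then gives $D_{13}=O(\delta)$. Hence
$q_i=\pi_i+O(\delta)$ for each $i$, and \eqref{eq:three} yields
$\pi_1-(\pi_1+\pi_3)\sigma(L_{13})=O(\delta)$. Since $\pi_2/\pi_3$ is bounded,
$\pi_1+\pi_3$ is bounded away from zero. Dividing by it proves the claim. $\Box$

\begin{lemma}\label{lem:pairs}
There are $b>0$ and $c_1,\dots,c_n>0$ such that
$L(e^sc_i\one_i,c_j\one_j)\approx s/b$ for all $i\neq j$ and $s\in\mathbb R$.
\end{lemma}

\noindent\textbf{Proof:} Let $c_1=1$, and for $i\neq1$ choose $c_i$ with
$L(c_i\one_i,\one_1)=0$. Put $f_{ij}(s)=L(e^sc_i\one_i,c_j\one_j)$. For distinct
$i,j,k$, Lemma \ref{lem:triangle} gives
\begin{equation}\label{eq:pexider}
f_{ik}(s+t)\approx f_{ij}(s)+f_{jk}(t)\quad\text{if either summand is bounded.}
\end{equation}
Taking $j=1$ and $s=t=0$ shows that $f_{ik}(0)=O(\delta)$ for all $i\neq k$.
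Taking $t=0$ or $s=0$ then gives $f_{ik}\approx f_{ij}$ and
$f_{ik}\approx f_{jk}$ pointwise. Any ordered pair of distinct states can be
reached from any other in at most three such changes of one index. Thus every
$f_{ij}\approx f:=f_{21}$. Consequently $f(-s)=-f_{12}(s)\approx-f(s)$, and
\eqref{eq:pexider} becomes
\begin{equation}\label{eq:cauchy}
f(s+t)\approx f(s)+f(t)\quad\text{if }|f(t)|\leq1.
\end{equation}

Since $f(0)=0$, there is a least $b>0$ with $|f(b)|=1$. Let $g=f/f(b)$. By
\eqref{eq:cauchy} and Lemma \ref{lem:hyers}, $g(s)=s/b+O(\delta)$ on $[0,b]$.

To extend this, fix $s\in[0,b]$ and put $y_k=\sigma(g(s+kb))$ and
$z_k=\sigma(s/b+k)\geq1/2$ for $k\geq0$. The map $T(y)=ey/(1+(e-1)y)$ satisfies
$T(\sigma(x))=\sigma(x+1)$, and $0<T'\leq0.9$ on $[0.45,1]$. We have
$z_{k+1}=T(z_k)$. For an absolute $K$, we also have $|y_0-z_0|\leq K\delta$ and,
by \eqref{eq:cauchy}, $|y_{k+1}-T(y_k)|\leq K\delta$. When $10K\delta\leq0.05$,
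induction gives $|y_k-z_k|\leq10K\delta$ for every $k$.

Hence $g(s)\approx s/b$ for all $s\geq0$. As $f(s)\to+\infty$, this forces
$f(b)=1$. Negative $s$ is covered by $f(-s)\approx-f(s)$. $\Box$

\bigskip

The power-weighted distortions form a group of homeomorphisms that preserve
supports and commute with conditioning. So replacing $\phi$ by $\phi\circ\chi$,
where $\chi(p)(i)\propto c_ip_i^b$, changes neither $\eps$, nor $\eta$, nor the
set of distances to power-weighted distortions. We make this replacement, after
which
\begin{equation}\label{eq:pairs}
L(s\one_i,t\one_j)\approx\log(s/t)\qquad(i\neq j,\ s,t>0).
\end{equation}
Call a bundle \emph{small} if its support omits at least two states.

\begin{lemma}\label{lem:worth}
There is a positive function $W$ on small bundles, with $W(tu)=tW(u)$ and
$W(\one_i)=1$, for which the following hold.
\begin{enumerate}
\item[(a)] $L(u,v)\approx\log(W(u)/W(v))$ if $u,v$ are disjoint and
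$S(u+v)\neq\Omega$.
\item[(b)] $q_i=W(u_i)/\sum_jW(u_j)+O(\delta)$ for any three disjoint bundles.
\item[(c)] $W(u+v)\simeq W(u)+W(v)$ if $u,v$ are disjoint and $u+v$ is small.
\item[(d)] $\log(W(u)/|u|)=O(\delta\log n)$.
\end{enumerate}
\end{lemma}

\noindent\textbf{Proof:} Put $W(t\one_i)=t$. For any other small $u$ with
$|u|=1$, choose $j\notin S(u)$ and $W(u)>0$ with $L(u,W(u)\one_j)=0$, and extend
homogeneously. We claim that
\begin{equation}\label{eq:worth}
L(u,t\one_k)\approx\log(W(u)/t)\qquad(k\notin S(u),\ t>0).
\end{equation}
If $|S(u)|=1$, this is \eqref{eq:pairs}. Otherwise, for $k\neq j$, use
\eqref{eq:pairs} and Lemma \ref{lem:triangle} with middle bundle $W(u)\one_j$.
In particular $L(u,W(u)\one_l)=O(\delta)$ for a state $l\notin S(u)\cup\{j\}$.
Using $W(u)\one_l$ as the middle bundle then covers $k=j$.

For (a), take $k\notin S(u+v)$, and use \eqref{eq:worth} and Lemma
\ref{lem:triangle} with middle bundle $W(v)\one_k$.

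For (b), let $\pi_i\propto W(u_i)$. By (a), \eqref{eq:three} and \eqref{eq:D},
every $D_{ij}$ is $O(\delta)$, and hence so is $q_i-\pi_i$.

For (c), let $w=(W(u)+W(v))\one_k$ with $k\notin S(u+v)$. Part (b) gives
$L(u+v,w)\approx0$, and \eqref{eq:worth} gives the claim.

For (d), split the support into two parts of nearly equal size and use (c). By
induction, $|\log(W(u)/|u|)|\leq K\delta\lceil\log_2|S(u)|\rceil$, where $K$ is
the constant in (c). $\Box$

\bigskip

Write $|u|_\alpha=(\sum_iu_i^\alpha)^{1/\alpha}$. If $\alpha=1+O(\delta)$, then
$r^\alpha=r+O(\delta)$ uniformly for $r\in[0,1]$. By homogeneity it follows that
\begin{equation}\label{eq:alpha}
|u+v|_\alpha\simeq|u|_\alpha+|v|_\alpha\quad\text{for disjoint }u,v.
\end{equation}

\begin{lemma}\label{lem:distance}
Suppose that $\alpha=1+O(\delta)$ and $|\log(W(u)/|u|_\alpha)|\leq\kappa$ for
every small $u$. Then $d(\phi,\phi^*)=O(\delta+\kappa)$, where
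$\phi^*(p)(i)\propto p_i^\alpha$.
\end{lemma}

\noindent\textbf{Proof:} By continuity it suffices to consider $p$ with full
support. Any event is a union of cells of a partition of $\Omega$ into three
nonempty sets. Let $u_1,u_2,u_3$ be the restrictions of $p$ to these cells, and
let $r_i=|u_i|_\alpha/\sum_j|u_j|_\alpha$. Lemma \ref{lem:worth}(b) gives
$\phi(p)(S(u_i))=r_i+O(\delta+\kappa)$. On the other hand,
$\phi^*(p)(S(u_i))=r_i^\alpha/\sum_jr_j^\alpha=r_i+O(\delta)$. $\Box$

\bigskip

\noindent\textbf{Proof of Theorem \ref{thm:main}:} A power-weighted $\phi^*$ is
coherent, so
\begin{align*}
\|\phi(p_E)-\phi(p)_E\|&\leq\|\phi(p_E)-\phi^*(p_E)\|+\|\phi^*(p)_E-\phi(p)_E\|,\\
\|\phi(p)_E-\phi^*(p)_E\|&\leq\eps(\phi)+d(\phi,\phi^*).
\end{align*}
The first line proves the converse. By the second, it remains to find $\phi^*$
with $d(\phi,\phi^*)=O(\delta)$, where $\delta=\eps(\phi)$. For $n<8$ this
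follows from Lemma \ref{lem:worth}(d) and Lemma \ref{lem:distance}.

Let $n\geq8$ and $N=n/4$. Call a bundle \emph{short} if its support has at most
$N$ states, and \emph{flat} if its nonzero entries lie in $[1,4]$. Given two
short bundles, there is room for a copy of either one on states used by neither.

The bound $\eps(\phi)\leq\delta$ enters as follows. Let $u,v$ be restrictions of
a bundle $z$ to disjoint sets, and suppose that $L(u,v)\approx c$ with $c$
bounded. Conditioning $z$ on $S(u+v)$ gives
\begin{equation}\label{eq:inside}
\phi(z)(S(u))\simeq e^c\,\phi(z)(S(v)),
\end{equation}
however small these two probabilities are.

\medskip
\emph{Step 1: replacement.} Let $u=\sum_ku_k$ and $v=\sum_kv_k$ be
decompositions of two short bundles into the same number of disjoint bundles.
Suppose that $W(u_k)\simeq W(v_k)$ with a common constant. We claim that
$W(u)\simeq W(v)$.

Suppose first that $u$ and $v$ are disjoint, and let $z=u+v$. Lemma
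\ref{lem:worth}(a) and \eqref{eq:inside} give
$\phi(z)(S(u_k))\simeq\phi(z)(S(v_k))$. Summing over $k$ gives
$L(u,v)=O(\delta)$, so $W(u)\simeq W(v)$. In general, compare both bundles with
$\sum_kW(u_k)\one_{j_k}$, where the $j_k$ are distinct states used by neither.

\medskip
\emph{Step 2: flat bundles.} If $u,v$ are short and flat and $|u|=|v|$, then
$W(u)\simeq W(v)$. By passing through a copy of $u$, we may assume that they are
disjoint. With $z=u+v$, equations \eqref{eq:pairs} and \eqref{eq:inside} give
$\phi(z)(i)\,v_j\simeq\phi(z)(j)\,u_i$ for $i\in S(u)$ and $j\in S(v)$. Summing
over $i$ and $j$ gives $L(u,v)=O(\delta)$, as needed.

\medskip
\emph{Step 3: the exponent.} For real $r\in[1,N]$, let $a_r$ have the entry
$r/\lfloor r\rfloor\in[1,2)$ on each of the first $\lfloor r\rfloor$ states, and
let $G(r)=W(a_r)$. Every flat bundle of mass $r$ is short, so by Step 2 its
worth is $\simeq G(r)$.

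Let $r,s\geq1$ with $rs\leq N$. A sum of $\lfloor r\rfloor$ disjoint copies of
$(r/\lfloor r\rfloor)a_s$ is flat and has mass $rs$. Each copy has worth
$\simeq(r/\lfloor r\rfloor)G(s)$, which is the worth of one coordinate of
$G(s)a_r$. Step 1 therefore gives
\[G(rs)\simeq G(r)G(s).\]
The function $t\mapsto|\log G(e^t)|$ has a finite supremum on $[0,\log N]$, by
Lemma \ref{lem:worth}(d). So Lemma \ref{lem:hyers} gives a number $\beta$ with
$G(r)\simeq r^\beta$ throughout $[1,N]$. Lemma \ref{lem:worth}(c) gives
$G(2)\simeq2$, so $\beta=1+O(\delta)$. Set $\alpha=1/\beta$.

\medskip
\emph{Step 4: arbitrary bundles.} Let $u$ have $m\leq n/8$ states in its
support, and scale it so that $\sum_iu_i^\alpha=m$. Let $v$ be the indicator of
$m$ other states. Split the short bundle $u+v$ into $m$ two-state bundles with
entries $(u_i,1)$. By Lemma \ref{lem:worth}(c) and \eqref{eq:alpha}, these have
worths $\simeq u_i+1\simeq r_i^\beta$, where $r_i=u_i^\alpha+1$.

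We have $\sum_ir_i=2m\leq N$. Disjoint copies of the bundles $a_{r_i}$ also have
worths $\simeq r_i^\beta$, and their sum is flat with mass $2m$. By Step 1,
\[W(u)+W(v)\simeq W(u+v)\simeq(2m)^\beta\simeq2m^\beta.\]
Since $W(v)\simeq m^\beta$, subtraction gives $W(u)\simeq m^\beta=|u|_\alpha$.

Finally, $\lfloor n/8\rfloor\geq n/16$, so every small bundle is a sum of at
most 16 disjoint bundles with at most $n/8$ states each. Lemma
\ref{lem:worth}(c) and \eqref{eq:alpha} extend $W(u)\simeq|u|_\alpha$ to all
small bundles. Lemma \ref{lem:distance} completes the proof. $\Box$

\bigskip

The next two proofs take limits of parameters, using the following observation.

\begin{lemma}\label{lem:compact}
Let $h:(0,\infty)\to[0,1]$ take the values $1/3$ and $2/3$. The pairs
$(\alpha,w)\in(0,\infty)^2$ with
$\sup_t|h(t)-\sigma(\alpha\log t+\log w)|\leq1/10$ lie in a compact subset of
$(0,\infty)^2$.
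\end{lemma}

\noindent\textbf{Proof:} If $h(s)=1/3$ and $h(t)=2/3$, then
$\alpha\log s+\log w\in[-2,-1/4]$ and $\alpha\log t+\log w\in[1/4,2]$. Hence
$\alpha\log(t/s)\in[1/2,4]$. This confines $\alpha$, and then $w$. $\Box$

\bigskip

\noindent\textbf{Proof of Theorem \ref{thm:general}:} The two triangle
inequalities that open the proof of Theorem \ref{thm:main} still apply, so it
suffices to bound $d(\phi,\phi^*)$. Let $\kappa=C\eps(\phi)$, with $C$ from that
theorem. If $\kappa>1/10$, the identity is within $10\kappa$ of $\phi$. So
assume $\kappa\leq1/10$. We extend $\phi$ to positive multiples of members of
$\mathcal P$ by normalizing.

\medskip
\emph{Step 1: finite approximations.} A \emph{piece} is a nonzero measure
$\one_B\lambda$ with $B\in\Sigma$ and $\lambda\in\Lambda$. A \emph{frame} is a
finite set of at least three mutually singular pieces. It \emph{resolves} a
piece which is a sum of distinct members of the frame. Any finitely many pieces
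are resolved by one frame: add three mutually singular pieces, and restrict each
$\lambda$ involved to the atoms of the algebra generated by the sets involved.
Thus frames form a directed set, in which a later frame resolves every member of
an earlier one.

Given a frame $\mathcal F=\{\mu_1,\dots,\mu_n\}$, choose a measurable partition
$B_1,\dots,B_n$ with $\mu_i$ concentrated on $B_i$. The map
$u\mapsto(\phi(\sum_ju_j\mu_j)(B_i))_i$ is a positive, continuous distortion on
$n$ states, with incoherence at most $\eps(\phi)$. Theorem \ref{thm:main}
supplies an exponent $\alpha_{\mathcal F}$ and weights $w_{\mathcal F}(\mu_i)$.
Extend the weights additively to resolved pieces, and give other pieces weight
one. With $(\alpha,w)=(\alpha_{\mathcal F},w_{\mathcal F})$ we have
\begin{equation}\label{eq:frames}
\left|\phi\Big(\sum_jt_j\nu_j\Big)(A)-
\frac{\sum_{j:\nu_j(A)>0}w(\nu_j)t_j^\alpha}{\sum_jw(\nu_j)t_j^\alpha}\right|
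\leq\kappa
\end{equation}
whenever $t_j>0$ and the $\nu_j$ are finitely many mutually singular resolved
pieces, each concentrated on $A$ or on its complement.

\medskip
\emph{Step 2: a limit.} Fix a piece $\mu_0$. Consider only frames that resolve
it, and scale the weights so that $w_{\mathcal F}(\mu_0)=1$. By Tychonoff's
theorem, along a subnet $\alpha_{\mathcal F}$ and every $w_{\mathcal F}(\mu)$
converge in $[0,\infty]$. Call the limits $\alpha$ and $w(\mu)$.

Let $\mu,\nu$ be singular pieces, concentrated on $A$ and on its complement. The
function $h(t)=\phi(t\mu+\nu)(A)$ is continuous, with limits $0$ and $1$. By
\eqref{eq:frames} and Lemma \ref{lem:compact}, $\alpha_{\mathcal F}$ and
$w_{\mathcal F}(\mu)/w_{\mathcal F}(\nu)$ eventually stay in a compact subset of
$(0,\infty)$. For an arbitrary piece $\mu$, apply this to the members of one
frame that resolves both $\mu$ and $\mu_0$. It follows that $\alpha$ and
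$w(\mu)$ are positive and finite. Hence \eqref{eq:frames} holds for the limits,
now with no restriction to resolved pieces.

Put $\Psi_\lambda(B)=w(\one_B\lambda)$, with value zero if $\lambda(B)=0$. This
set function is finitely additive. If it were not countably additive, there
would be $B_k\downarrow\varnothing$ with $\Psi_\lambda(B_k)\downarrow c>0$.
Choose $l$ with $\Psi_\lambda(B_l)\leq2c$. Then \eqref{eq:frames} gives
$\phi(\one_{B_l}\lambda)(B_k)\geq1/2-\kappa$ for all $k\geq l$, which is
impossible. So $\Psi_\lambda$ is a finite measure equivalent to $\lambda$. Let
$\psi_\lambda>0$ be its density, and define $M$ from $\alpha$ and these
densities.

\medskip
\emph{Step 3: all beliefs.} Call $\sum_jt_j\nu_j$ \emph{simple} if the $\nu_j$
are finitely many mutually singular pieces and $t_j>0$. Splitting each piece
along an arbitrary event, \eqref{eq:frames} gives
\begin{equation}\label{eq:simple}
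\|\phi(u)-M(u)/M(u)(\Omega)\|\leq\kappa\quad\text{for simple }u.
\end{equation}
Given $p\in\mathcal P$, choose simple $u_k$ whose densities increase to those of
$p$. Then $\phi(u_k)\to\phi(p)$, and $M(u_k)(A)\uparrow M(p)(A)$ for each $A$.
The measure $M(p)$ is $\sigma$-finite, so some $A$ has $M(p)(A)<\infty$ and
$\phi(p)(A)>1/2$. If $M(p)(\Omega)$ were infinite, \eqref{eq:simple} would give
$\phi(p)(A)\leq\kappa$. Hence $M(p)$ is finite, and \eqref{eq:simple} passes to
the limit. $\Box$

\bigskip

\noindent\textbf{Proof of Corollary \ref{cor:general}:} One direction is Theorem
\ref{thm:general} with $\eps(\phi)=0$. A power-weighted distortion is clearly
positive and coherent. For continuity, let $p^k\to p$. Every subsequence has a
further subsequence with $\sum_k\|p^k-p\|<\infty$. Along it the densities
converge almost everywhere, and they are dominated by those of the finite
measure $u=p+\sum_k|p^k-p|$. Since $M(u)$ is finite, dominated convergence gives
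$M(p^k)\to M(p)$ in total variation.

If $\lambda$ is nonatomic, choose $b,c>0$ and disjoint sets
$B_k\subseteq\{\psi_\lambda\geq c\}$ with $\lambda(B_k)=b2^{-k}$. A density
proportional to $2^k/k^2$ on $B_k$ makes $M(p)$ infinite when $\alpha>1$.

If $\Lambda$ is uncountable, there are $c>0$ and distinct
$\lambda_1,\lambda_2,\dots$ with $\int\psi_{\lambda_k}d\lambda_k\geq c$. When
$\alpha<1$, the belief $p\propto\sum_kk^{-1/\alpha}\lambda_k$ makes $M(p)$
infinite. $\Box$

\bigskip

\noindent\textbf{Proof of Theorem \ref{thm:exante}:} For positive $\phi$, the
upper bound follows from Lemma \ref{lem:worth}(d) and Lemma \ref{lem:distance}
with $\alpha=1$.

Now suppose only that $\phi$ is continuous and fixes point masses. We may assume
$\eta(\phi)<1/4$. Take $\delta\in(0,1/4)$ with $\delta\geq\eta(\phi)$. If
$p(E)=1$, then $y=\phi(p)(\Omega\setminus E)$ satisfies $y(1-y)\leq\delta$. So
$y$ never equals $1/2$ on the connected face $\{p:p(E)=1\}$, and it vanishes at
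the vertices. Therefore $y\leq2\delta$ on that face. By uniform continuity,
there is $\gamma>0$ such that $\phi(p)(\{i:p_i<\gamma\})\leq3\delta$ for every
$p$. Define
\[\tilde\phi(p)(i)\propto\phi(p)(i)\min\{1,p_i/\gamma\}+\delta p_i.\]
This distortion is positive and continuous. By \eqref{eq:normalize} and
\eqref{eq:lip}, $d(\phi,\tilde\phi)\leq4\delta$ and
$\eta(\tilde\phi)\leq13\delta$. So $\phi$ is within $O(\delta\log n)$ of a
power-weighted distortion.

If $\eta(\phi)>0$, take $\delta=\eta(\phi)$. If $\eta(\phi)=0$, we have shown
that $\phi$ is a uniform limit of power-weighted distortions. Normalize them by
$\psi_1=1$, and apply Lemma \ref{lem:compact} to $h(t)=\phi(t\one_i+\one_1)(i)$
for each $i\neq1$. Along a subsequence the parameters have positive, finite
limits, so $\phi$ is power-weighted.

For the lower bound, let $A,B$ be disjoint sets of $m=\lfloor n/2\rfloor$ states
each, and let $\theta=\min\{\delta,1/\log n\}$. Define
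$\phi(p)(i)\propto p_iw_i(p)$, where $w_i(p)=\max\{p_i,1/n\}^{-\theta}$ for
$i\in A$ and $w_i(p)=1$ otherwise. These multipliers lie in $[1,e]$, so
$\phi(p)(E)\leq e\,p(E)$. For $i\in E$, the ratio $w_i(p_E)/w_i(p)$ lies in
$[p(E)^\theta,1]$. Hence
\[\phi(p)(E)\|\phi(p_E)-\phi(p)_E\|\leq e\,p(E)\big(1-p(E)^\theta\big)
\leq e\theta\,p(E)\log\frac1{p(E)}\leq\theta.\]

Match the states of $A$ with those of $B$. At the uniform belief on a matched
pair, $\phi$ gives $A$ probability $\sigma(\theta\log2)$. At the uniform belief
on $A\cup B$, it gives $\sigma(\theta\log(2m))$. For a power-weighted $\phi^*$,
the probability of $A$ at the latter belief is a weighted average of its
probabilities at the former ones. Since $\sigma'\geq1/6$ on $[0,1]$ and
$m^3\geq n$,
\[2d(\phi,\phi^*)\geq\sigma(\theta\log(2m))-\sigma(\theta\log2)
\geq\frac{\theta\log n}{18}.\qquad\Box\]

\bigskip

\noindent\textbf{Proof of Theorem \ref{thm:sufficient}:} \emph{Necessity.} If
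(S) fails for $(i,j)$, put $K=\{i\}$ and $J=\{i,j\}$. If (N) fails for $K$, put
$J=K$ and pick $j\in K$. In both cases every $E\in\E$ lies inside $K$, misses
$K$, or contains $J$.

Let $\phi$ multiply the probabilities in $K$ by $1+p(j|J)$ and renormalize, with
$\phi(p)=p$ if $p(J)=0$. This distortion is positive. It is continuous because
the multiplier is bounded and $K\subseteq J$. It commutes with conditioning on
each of the three kinds of event. For $k\in K$ and $l\notin K$, the distorted
odds of $k$ against $l$, divided by the true odds, form a bounded, nonconstant
function of a full-support $p$. Under \eqref{eq:pw} this function would be a
multiple of $(p_k/p_l)^{\alpha-1}$, which is constant or unbounded. So $\phi$ is
not power-weighted.

\medskip
\emph{Sufficiency.} Assume (S) and (N), and let $\phi$ be positive and
continuous with $\eps_\E(\phi)=0$. For $x\in\mathbb R^n$ put
$\ell_{ij}(x)=\log[\phi(e^x)(i)/\phi(e^x)(j)]$, where $e^x$ is taken
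coordinatewise. Adding a constant to all coordinates of $x$ does not change
$\ell_{ij}$.

Let $\mathcal C$ be the family of nonempty events $E$ such that, for all
$i,j\in E$, the function $\ell_{ij}$ depends only on the coordinates in $E$. It
contains $\E$ and the singletons. Since $\ell_{ij}=\ell_{ik}+\ell_{kj}$, it
contains the union of any two intersecting members. Call a state $k$
\emph{removable} if $\Omega\setminus\{k\}\in\mathcal C$.

\emph{Step 1: every member of $\mathcal C$ other than $\Omega$ omits a removable
state.} Enlarge it to a member $H$ that is maximal among those other than
$\Omega$. If $\Omega\setminus H$ had two or more states, (N) would give $E\in\E$
overlapping $\Omega\setminus H$. Then $E\cup H\in\mathcal C$ would lie strictly
between $H$ and $\Omega$. So $\Omega\setminus H$ is a single removable state.

\emph{Step 2: each removable state $k$ has an exponent.} The increment
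\[a(t,x)=\ell_{kj}(x+t\one_k)-\ell_{kj}(x)\]
is the same for all $j\neq k$, because $\ell_{ij}$ does not depend on $x_k$ when
$i,j\neq k$. If $k\in E\in\E$, choosing $j\in E\setminus\{k\}$ shows that $a$
does not depend on the coordinates outside $E$. By (S), it therefore depends on
no coordinate other than $x_k$. By invariance under adding constants, it does
not depend on $x$ at all. It is then additive and continuous in $t$, so
$a(t,x)=\alpha_kt$ for some real $\alpha_k$.

\emph{Step 3: two removable states $k,l$ form a member of $\mathcal C$.} Step 2
gives
\[\ell_{kl}(x+t\one_k+t\one_l)=\ell_{kl}(x)+(\alpha_k-\alpha_l)t.\]
By continuity and positivity, as $t\to\infty$ the left side has a finite limit
that depends only on $x_k$ and $x_l$. Hence $\alpha_k=\alpha_l$ and
$\{k,l\}\in\mathcal C$.

The set of removable states is nonempty by Step 1, and it belongs to
$\mathcal C$ by Step 3. By Step 1 again, it is $\Omega$. Thus
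$\ell_{kl}(x)=\ell_{kl}(0)+\alpha(x_k-x_l)$ for all $k,l$, with a common
$\alpha$. Continuity at the point masses forces $\alpha>0$. This is
\eqref{eq:pw} at full-support beliefs, and hence everywhere. $\Box$

\bigskip

\noindent\textbf{Proof of Theorem \ref{thm:stable}:} Since $\eta_\E\leq\eps_\E$,
(3) implies (1).

\medskip
\emph{(1) implies (2).} Suppose that (2) fails for $A,B,Z$. For $\theta,t>0$ let
\[\mu_p(t)=1+\Big(\frac{p(Z)}{t+p(Z)}\Big)^\theta.\]
Define $\phi(p)(i)\propto p_iw_i$ on the support of $p$, where $w_i=\mu_p(p_i)$
for $i\in A$ and $w_i=2$ otherwise. Each $w_i$ lies in $[1,2]$ and is continuous
where $p_i>0$, so $\phi$ is positive and continuous. It commutes with
conditioning on events that contain $Z$ or miss $A$. Any other $E\in\E$ lies in
$A\cup Z$.

For such an $E$, let $t=\max_{i\in E}p_i>0$. The function $\mu_p$ is
$\theta$-Lipschitz in the logarithm of its argument, and
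$|2-\mu_p(p_i)|\leq\theta\log2$ for $i\in Z$. Summing over the states of $E$
with $p_i>0$,
\[\sum_ip_i|w_i-\mu_p(t)|\leq\theta\sum_ip_i\log(2t/p_i)\leq n\theta t.\]
By \eqref{eq:normalize}, $\|\phi(p)_E-p_E\|\leq n\theta$. Applying this also to
$p_E$ gives $\eps_\E(\phi)\leq2n\theta$.

Now pick $a\in A$, $b\in B$ and $z\in Z$. Let $p$ be uniform on $\{a,b,z\}$ and
let $E=\{a,b\}$. As $\theta\to0$ we have $\phi(p)\to p$, while
$\phi(p_E)(a)=1/3$. So $\liminf\eta(\phi)\geq1/3-2/9=1/9$. By \eqref{eq:lip},
for small $\theta$ every power-weighted distortion is at distance at least
$1/30$ from $\phi$. Thus $\E$ is not stable.

\medskip
\emph{(2) implies (3).} Let $\delta=\eta_\E(\phi)$. In this proof implied
constants depend on $n$, and we may assume that $\delta$ is small in terms of
$n$.

\emph{Step 1: coordinates.} The lemma of \citet{kkm} says that closed sets
$K_1,\dots,K_n\subseteq\Delta(\Omega)$ have a common point if each $p$ lies in
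some $K_i$ with $p_i>0$. Applied to $K_i=\{p:\phi(p)(i)\geq1/n\}$, it gives
$p^0$ with $\phi(p^0)$ uniform. By positivity, $p^0$ has full support.

Let $F(x)=\phi((p_i^0e^{-x_i})_i)$ and $R_{ij}=F_i/F_j$. Then $F$ is continuous
and unchanged by adding a constant to $x$, and $F(0)$ is uniform. Moreover, if
$i,j\in E\in\E$ and $x-x'$ is constant on $E$, then
\begin{equation}\label{eq:cross}
|F_i(x)F_j(x')-F_j(x)F_i(x')|\leq4\delta.
\end{equation}
Indeed, the two priors have the same conditional on $E$. If $q$ is its
distortion, both products are within $2\delta$ of $F(x)(E)F(x')(E)q_iq_j$. Step
2 uses only these properties of $F$, which $x\mapsto F(-x)$ shares.

\emph{Step 2: estimates on a cube.} Call $r>0$ \emph{tame} if $R_{ia}(x)\leq3$
for all $i,a$ and all $x\in[0,r]^n$ with $x_a=0$. At such points
$F_a(x)\geq1/(3n)$. Put $g(t)=R_{12}(t\one_1)$. We claim that for tame $r$, with
constants independent of $r$,
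\begin{align}
R_{ia}(x)&=g(x_i)+O(\delta)&&(x\in[0,r]^n,\ x_a=0),\label{eq:sep}\\
g(s+t)&=g(s)g(t)+O(\delta)&&(s,t\geq0,\ s+t\leq r).\label{eq:mult}
\end{align}

Fix $x\in[0,r]^n$ and distinct states $a,b$ with $x_a=0$. Let
$V=\Omega\setminus\{a,b\}$, and let $x^Y$ equal $x$ on $Y$ and zero elsewhere.
For a function $h$ on subsets of $V$, inclusion--exclusion gives
\[h(V)=h(\varnothing)+\sum_{\varnothing\neq Z\subseteq V}\Delta_Zh,\qquad
\Delta_Zh=\sum_{Y\subseteq Z}(-1)^{|Z\setminus Y|}h(Y).\]

Suppose first that $x_b=0$, and let $h_{ij}(Y)=\log R_{ij}(x^Y)$. Fix a nonempty
$Z\subseteq V$. Join two states $i,j\notin Z$ if some $E\in\E$ contains both and
omits some $z\in Z$. By (2), this graph is connected. For joined states, pair
each $Y\subseteq Z\setminus\{z\}$ with $Y\cup\{z\}$. At the corresponding points
$F_i,F_j\geq1/(3n)$, so \eqref{eq:cross} gives $\Delta_Zh_{ij}=O(\delta)$.
Summing along a simple path gives $\Delta_Zh_{ab}=O(\delta)$. As
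$h_{ab}(\varnothing)=0$, we obtain
\begin{equation}\label{eq:top}
R_{ab}(x)=1+O(\delta)\qquad(x\in[0,r]^n,\ x_a=x_b=0).
\end{equation}

Now allow any $x_b$, and let $h(Y)=R_{ba}(x^{Y\cup\{b\}})$. For nonempty
$Z\subseteq V$, (2) gives $E\in\E$ that contains $b$ and some
$j\notin Z\cup\{b\}$, and omits some $z\in Z$. By \eqref{eq:top}, replacing
$R_{ba}$ by $R_{bj}$ changes $\Delta_Zh$ by $O(\delta)$. The same pairing and
\eqref{eq:cross} then give $\Delta_Zh=O(\delta)$. Hence
$R_{ba}(x)=R_{ba}(x_b\one_b)+O(\delta)$. Define $g_b(t)=R_{bb'}(t\one_b)$ for a
fixed $b'\neq b$, chosen so that $g_1=g$. Using \eqref{eq:top} once more,
\[R_{ba}(x)=g_b(x_b)+O(\delta).\]
This also holds when $b=a$, since $g_b(0)=1$.

Given $i\neq j$, (2) supplies $E\in\E$ that contains both and omits some $k$.
Apply \eqref{eq:cross} to $x=t\one_i$ and $x'=x+s\one_E$, and divide by
$F_k(x)F_k(x')$. This gives $g_i(s+t)=g_i(t)g_j(s)+O(\delta)$. Setting $t=0$
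shows that $g_i=g_j+O(\delta)$ on $[0,r]$. Now \eqref{eq:sep} and
\eqref{eq:mult} follow.

\emph{Step 3: a first cube.} The maximum of all the $R_{ij}$ over $[0,r]^n$ is
continuous in $r$, starts at one, and is unbounded. Choose $r_0$ at which it
equals two. Then $r_0$ is tame, and $1/2\leq g\leq2$ on $[0,r_0]$. By
\eqref{eq:mult}, Lemma \ref{lem:hyers} and \eqref{eq:sep}, some real $\alpha$
satisfies
\[\log R_{ij}(x)=-\alpha(x_i-x_j)+O(\delta)\qquad(x\in[0,r_0]^n).\]
In particular $|\alpha|r_0=\log2+O(\delta)$. If $\alpha<0$, replace $F(x)$ by
$F(-x)=F(r_0\one_\Omega-x)$, and redefine $R$ and $g$ accordingly. This keeps
$r_0$ and reverses the sign of $\alpha$. We now have $\alpha>0$,
$e^{-\alpha r_0}\leq2/3$, and $g(t)=e^{-\alpha t}+O(\delta)$ on $[0,r_0]$.

\emph{Step 4: all cubes.} Let $r\geq r_0$ be tame. By \eqref{eq:mult},
$g(t+r_0)=e^{-\alpha r_0}g(t)+O(\delta)$ for $0\leq t\leq r-r_0$. The errors sum
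geometrically, so $g(t)=e^{-\alpha t}+O(\delta)$ on $[0,r]$, uniformly in $r$.
Therefore
\begin{equation}\label{eq:final}
R_{ia}(x)=e^{-\alpha x_i}+O(\delta)\leq2\qquad(x\in[0,r]^n,\ x_a=0).
\end{equation}
The maximum of $R_{ia}(x)$ over all such $i,a,x$ is continuous in $r$. It is at
most two at $r_0$, and by \eqref{eq:final} it never lies in $(2,3]$. So every
$r$ is tame.

For the original $F$, the belief $F(-t\one_1)$ tends to the point mass on state
1 as $t\to\infty$. Hence the reversal in Step 3 cannot have occurred. Every
full-support $p$ is proportional to $(p_i^0e^{-x_i})_i$ for some $x$ with
$\min_ix_i=0$. By \eqref{eq:final} and \eqref{eq:normalize}, $\phi(p)$ is within
$O(\delta)$ of $\phi^*(p)$, where $\phi^*(p)(i)\propto(p_i/p_i^0)^\alpha$.
Continuity extends this to every $p$. $\Box$

\bigskip

\noindent\textbf{Proof of Theorem \ref{thm:count}:} \emph{Lower bounds.} An
antichain of subsets of an $m$-element set has at most
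$\binom m{\lfloor m/2\rfloor}$ members \citep{sperner}. If its members intersect
pairwise, it has at most $\binom m{\lfloor m/2\rfloor+1}$ \citep{milner}.

Assign to state $i$ the set $\{E\in\E:i\in E\}$. Under (S), these $n$ sets are
distinct and form an antichain. Condition (2) of Theorem \ref{thm:stable}
implies (S), by taking $A=\{i\}$ and $Z=\{j\}$. It also makes these sets
intersect pairwise, by taking $A=\{i\}$ and $B=\{j\}$. Both lower bounds follow.

\medskip
\emph{Construction.} For sufficiency take $m=m_0(n)$ and $k=\lceil m/2\rceil$.
For stability take $m=m_1(n)$ and $k=\lfloor m/2\rfloor+1$. In both cases
$3\leq m\leq n\leq\binom mk$ and $2\leq k\leq m-1$. An \emph{arc} is a set of
$k$ consecutive elements of $\mathbb Z_m$. Identify the states with $n$ distinct
$k$-element subsets of $\mathbb Z_m$, including all $m$ arcs. For
$c\in\mathbb Z_m$, let $E_c$ be the set of states containing $c$. The arcs show
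that each $E_c$ is nontrivial. Condition (S) holds because no state is a subset
of another.

\medskip
\emph{Sufficiency.} Two elements of $\mathbb Z_m$ lie in a common arc unless
they differ by $m/2$. So no event of the family is disjoint from two others.
Suppose that a nontrivial $K$ overlaps none of the events. Take distinct
$i,j\in K$ and $l\notin K$. By (S), one event contains $i$ but not $j$, and
another contains $j$ but not $i$. Both must lie inside $K$. An event containing
$l$ but not $i$ must miss $K$, and so is disjoint from both. This contradiction
proves (N).

\medskip
\emph{Stability.} Let $Z$ be a nonempty set of states, and let
$T\subseteq\mathbb Z_m$ be their intersection. The event $E_c$ fails to contain
$Z$ exactly when $c\notin T$. Join two states outside $Z$ if they share an
element outside $T$. We must show that this graph is connected. Every state
outside $Z$ has an element outside $T$, since otherwise it would be contained
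in, and hence equal to, a state in $Z$.

If $T$ is empty, any two states are joined, because $2k>m$. If no arc contains
$T$, then all arcs lie outside $Z$. Any two elements of $\mathbb Z_m$ lie in a
common arc, so the graph is again connected.

In the remaining case, rotate so that $0\in T\subseteq\{0,\dots,k-1\}$. The arcs
$\{1,\dots,k\}$ and $\{m-k,\dots,m-1\}$ omit $0$, so they lie outside $Z$. They
share the element $k\notin T$, and together they cover
$\mathbb Z_m\setminus\{0\}$. Every state outside $Z$ is therefore connected to
them. $\Box$

\end{document}
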